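# A SHORT PROOF THAT THE DICKSON INVARIANTS ARE FILTER-REGULAR IN GROUP COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Benson's theorem that the Dickson invariants, and more generally all parameters satisfying the rank-restriction condition, are filter-regular in the cohomology ring of a finite group. The argument applies Frobenius reciprocity directly to the quotients of the cohomology ring. It uses no modules with nontrivial group action, support varieties, Steenrod operations or local cohomology. The two facts it needs about centralizers are both proved here, from the multiplication map of a central subgroup. We then recover Benson's results on depth and quasi-regular sequences.

## 1. INTRODUCTION

Let $G$ be a finite group of $p$-rank $r$, and let $k$ be a field of characteristic $p$. A homogeneous system of parameters $\zeta_1,\dots,\zeta_r$ in $H^*(G,k)$ is *filter-regular* if, for each $i$, multiplication by $\zeta_i$ on $H^*(G,k)/(\zeta_1,\dots,\zeta_{i-1})$ has finite dimensional kernel. Benson [3] proved that the Dickson invariants always have this property. Our aim is to give a simpler proof, and we do so through the following criterion, which is proved in §4.

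**Theorem 1.1.** *Let $\zeta_1,\dots,\zeta_r\in H^*(G,k)$ be homogeneous of positive degree. Suppose that for each elementary abelian $p$-subgroup $E$, say of rank $s$, the restrictions of $\zeta_1,\dots,\zeta_s$ form a system of parameters for $H^*(E,k)$. Then $\zeta_1,\dots,\zeta_r$ is a filter-regular system of parameters for $H^*(G,k)$.*

A system of parameters satisfies the *rank-restriction condition* if each $\zeta_i$ restricts to zero on all elementary abelian $p$-subgroups of rank less than $i$. In §5 we check that the criterion applies to such systems, and obtain Theorems 1.2 and 9.6 of [3].

**Theorem 1.2** (Benson)**.** *Every homogeneous system of parameters in $H^*(G,k)$ satisfying the rank-restriction condition is filter-regular. In particular, the Dickson invariants $D_1,\dots,D_r$ are filter-regular.*

The next two theorems follow by commutative algebra. The proofs, together with the definitions of the type of a sequence and of the invariants $a^i_{\mathfrak m}$, are in §6.

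**Theorem 1.3** (Bourguiba–Zarati [5])**.** *If $H^*(G,k)$ has depth $d$, then $D_1,\dots,D_d$ is a regular sequence.*

**Theorem 1.4** (Benson)**.** *Let $d_0,\dots,d_r$ be integers with $d_i\ge d_{i-1}-1$ for $1\le i\le r$. The following conditions on $H^*(G,k)$ are equivalent.*

(i) *Some filter-regular system of parameters has type $(d_0,\dots,d_r)$.*

(ii) *The Dickson invariants have this type.*

(iii) *All systems of parameters satisfying the rank-restriction condition have this type.*

(iv) *All filter-regular systems of parameters have this type.*

(v) *$a^i_{\mathfrak m}(H^*(G,k))\le d_i$ for $0\le i\le r$.*

The types $(-1,\dots,-1)$, $(0,-1,\dots,-r)$ and $(-1,-2,\dots,-r,-r)$ are called *quasi-regular*, *strongly quasi-regular* and *very strongly quasi-regular*. So this statement contains Theorem 1.4 of [3] and both of its strengthened forms. Symonds [16] has since shown that the conditions always hold for the first two types; we do not use his theorem.

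With one further input, the spectral sequence of Greenlees [12], our lemmas also give Theorem 1.5 of [3]. This is done in §7.

**Theorem 1.5** (Benson)**.** *If $H^*(G,k)$ has depth at least $r-2$, then the Dickson invariants are very strongly quasi-regular, and $\mathsf{Reg}\,H^*(G,k)=0$.*

We do not discuss the completion criterion in §10 of [3].

The proof of Theorem 1.2 in [3] first translates filter-regularity into a statement about the cohomology of the modules $L_{\zeta_1}\otimes\cdots\otimes L_{\zeta_i}$. It then combines the theory of varieties for modules with virtual projectivity [8], Duflot's theorem [9] and Benson's theorem on the image of the transfer [2]. Green and King [11] adapt the same proof to a weaker hypothesis.

Puthenpurakal [13, 14] has recently given a different approach to the Dickson invariants, valid for commutative Noetherian unstable algebras. He constructs Steenrod operations on local cohomology. Using duality and the classification of the invariant primes of the Dickson algebra, he deduces that suitable Dickson invariants act nilpotently on each local cohomology module. This yields the Bourguiba–Zarati theorem in much greater generality than Theorem 1.3.

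The strategy used here, of playing Duflot's theorem against transfers from centralizers, is due to Carlson [7], and it also underlies [3]. Lemma 3.1 is Duflot's theorem, proved by the method of Broto and Henn [6], and Lemma 4.1 is a special case of the transfer theorem of [2]. There are two simplifications.

First, if a sequence is regular in the cohomology of a subgroup, then the transfers from that subgroup annihilate the kernels in the definition of filter-regularity. This one-line observation replaces all of the module theory. Second, the required transfers can be found by translating a point of the variety to the origin (Lemma 3.2), with no need for the Evens norm or the full Quillen stratification.

Apart from textbook properties of restriction and transfer, the proof of Theorem 1.1 quotes only finite generation and Quillen's theorem that elementary abelian subgroups cover the variety. These are the results which show that the Dickson invariants are parameters in the first place.

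## 2. NOTATION AND CONVENTIONS

General background can be found in [1]. All our statements are unaffected by extending the field, so we assume that $k$ is algebraically closed. We write $H^*(G)$ for $H^*(G,k)$, and $\mathfrak m$ for its ideal of positive degree elements. Homogeneous ideals are two-sided. When $p$ is odd, elements of odd degree are nilpotent, so parameters have even degree.

Let $A$ be an elementary abelian $p$-group, and set $A_k=A\otimes_{\mathbb F_p}k$. The ring $H^*(A)$ is a polynomial ring, tensored with an exterior algebra if $p$ is odd. It is therefore Cohen–Macaulay, so its homogeneous systems of parameters are regular sequences. Its quotient by the nilradical is the ring of polynomial functions on $A_k$, naturally in $A$. By the Nullstellensatz, homogeneous elements of positive degree generate an ideal of finite codimension in $H^*(A)$ exactly when their only common zero in $A_k$ is $0$.

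A *point* of $G$ is a vector $v\in A_k$, for some elementary abelian $p$-subgroup $A\le G$. For $x\in H^*(G)$, not necessarily homogeneous, we write $x(v)$ for the value of $\operatorname{res}_{G,A}x$ at $v$. The map $x\mapsto x(v)$ is a homomorphism of $k$-algebras, and it is unchanged if $A$ is enlarged.

Fix a basis $(\lambda_j)$ of $k$ over $\mathbb F_p$. Each $v\in A_k$ is uniquely a finite sum $\sum_j e_j\otimes\lambda_j$ with $e_j\in A$. The subgroup $E$ generated by the $e_j$ is called the *support* of $v$. Thus $v\in E_k$.

We use the following two classical theorems.

**Theorem 2.1** (Evens [10])**.** *The algebra $H^*(G)$ is finitely generated, and the cohomology of each subgroup is a finitely generated module over it.*

In particular $\mathfrak mH^*(A)$ has finite codimension in $H^*(A)$. So *for every nonzero point $v$, some element of $\mathfrak m$ is nonzero at $v$.*

**Theorem 2.2** (Quillen [15]; see also [1, §5.6])**.** *Every maximal ideal of $H^*(G)$ is the kernel of evaluation at a point of $G$. The Krull dimension of $H^*(G)$ is $r$.*

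In particular, *a homogeneous ideal which vanishes at no nonzero point has finite codimension*, since it lies in no maximal ideal other than $\mathfrak m$.

## 3. CENTRAL SUBGROUPS

Throughout this section, $E$ is a central elementary abelian $p$-subgroup of a finite group $C$. Multiplication $\mu\colon E\times C\to C$ is then a homomorphism, and it induces a map of algebras
$$\mu^*\colon H^*(C)\to H^*(E)\otimes H^*(C).$$
We draw two consequences.

**Lemma 3.1.** *If a sequence of homogeneous elements of positive degree in $H^*(C)$ restricts to a regular sequence in $H^*(E)$, then it is regular in $H^*(C)$.*

*Proof.* Regard $B=H^*(E)\otimes H^*(C)$ as an $H^*(C)$-module through $\mu^*$, and filter it by the ideals $B_n=H^*(E)\otimes H^{\ge n}(C)$. Since $\mu^*x\equiv\operatorname{res}_{C,E}x\otimes1$ modulo $B_1$, each module $B_n/B_{n+1}$ is a direct sum of shifted copies of $H^*(E)$. The sequence is therefore regular on each $B_n/B_{n+1}$, and by the snake lemma on each $B/B_n$. As $B_n$ is zero in degrees less than $n$, the sequence is regular on $B$. Finally, restriction to $1\times C$ is a ring homomorphism left inverse to $\mu^*$, so the module $H^*(C)$ is a direct summand of $B$. □

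**Lemma 3.2.** *Let $A$ be an elementary abelian $p$-subgroup of $C$ containing $E$. If $v\in E_k$ and $w\in A_k$ are distinct, then there exists $y\in H^*(C)$ with $y(v)=1$ and $y(w)=0$.*

*Proof.* By the consequence of Theorem 2.1, there is an element $x\in H^{>0}(C)$ with $x(w-v)\ne0$. Write $\mu^*x=\sum_j a_j\otimes x_j$. On $E\times A$ the map $\mu$ is addition in $A$, so by naturality
$$\sum_j a_j(-v)\,x_j(w)=x(w-v)\ne0,\qquad \sum_j a_j(-v)\,x_j(v)=x(0)=0.$$
Hence $x_j(v)\neq x_j(w)$ for some $j$. Take $y=(x_j-x_j(w))/(x_j(v)-x_j(w))$. □

## 4. TRANSFERS AND FILTER-REGULARITY

In this section we produce a transfer which is nonzero at a given point, and then prove Theorem 1.1.

**Lemma 4.1.** *Let $v$ be a point of $G$ with support $E$, and let $C=C_G(E)$. Then there exists $y\in H^*(C)$ with $(\operatorname{Tr}_{C,G}y)(v)=1$.*

*Proof.* If $F$ is a proper subgroup of $E$, then $\operatorname{Tr}_{F,E}=0$, because $\operatorname{res}_{E,F}$ is surjective and $\operatorname{Tr}_{F,E}\operatorname{res}_{E,F}=|E:F|=0$. So the only terms which contribute to the Mackey formula for $\operatorname{res}_{G,E}\operatorname{Tr}_{C,G}y$ are those for which $E^g=g^{-1}Eg$ lies in $C$. Writing $v=\sum_j e_j\otimes\lambda_j$ and $v^g=\sum_j e_j^g\otimes\lambda_j$, we get
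$$(\operatorname{Tr}_{C,G}y)(v)=\sum_g y(v^g),$$
where $g$ runs over representatives of the cosets $gC$ with $E^g\le C$. We take $1$ as the representative of $C$.

Let $g\ne1$ be one of these representatives. Since $E$ is central in $C$, the subgroup $A=EE^g$ of $C$ is elementary abelian. Since $g$ does not centralize $E$, it moves some $e_j$, and so $v^g\ne v$ in $A_k$. Lemma 3.2 gives $y_g\in H^*(C)$ with $y_g(v)=1$ and $y_g(v^g)=0$. Take $y$ to be the product of the $y_g$. □

*Proof of Theorem 1.1.* By hypothesis, a nonzero point whose support has rank $s$ is not a common zero of $\zeta_1,\dots,\zeta_s$. So $\zeta_1,\dots,\zeta_r$ is a system of parameters, by Theorem 2.2.

Fix $i$, and set $J=(\zeta_1,\dots,\zeta_{i-1})$. Let $K$ be the kernel of $\zeta_i$ on $H^*(G)/J$, and let $I$ be the annihilator of $K$. Since $K$ is a finitely generated graded module, it is finite dimensional provided $I$ has finite codimension. By Theorem 2.2, it suffices to show that $I$ vanishes at no nonzero point $v$. Let $E$ be the support of $v$, and let $s$ be its rank.

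If $s\le i$, then $\zeta_1,\dots,\zeta_s$ lie in $I$, and one of them is nonzero at $v$.

If $s>i$, then $\zeta_1,\dots,\zeta_i$ restrict to a regular sequence in $H^*(E)$. By Lemma 3.1 they also restrict to a regular sequence in $H^*(C)$, where $C=C_G(E)$. So if $x\in H^*(G)$ satisfies $\zeta_ix\in J$, then $\operatorname{res}_{G,C}x\in JH^*(C)$. For every $y\in H^*(C)$, Frobenius reciprocity now gives
$$x\cdot\operatorname{Tr}_{C,G}y=\operatorname{Tr}_{C,G}(\operatorname{res}_{G,C}x\cdot y)\in\operatorname{Tr}_{C,G}(JH^*(C))\subseteq J.$$
Thus $I$ contains all transfers from $C$. By Lemma 4.1, one of these is nonzero at $v$. □

**Remark 4.2.** In this proof we may replace $E$ by the largest central elementary abelian $p$-subgroup of $C_G(E)$, which contains $E$ and has the same centralizer. So the hypothesis of Theorem 1.1 is only needed for subgroups of this form. They all contain the central elements of order $p$ in $G$, so this also covers the weak rank-restriction condition of [11, Lemma 2.2].

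## 5. DICKSON INVARIANTS

We recall the definition of the classes $D_j$ from [3, §8]. Let $S$ be a Sylow $p$-subgroup of $G$, of order $p^n$, and let $\rho$ be its complex regular representation. The pullback of $\rho$ along an injective homomorphism $Q\to S$ is $|S|/|Q|$ times the regular representation of $Q$. So the mod $p$ Chern classes of $\rho$ are stable elements, and lie in $H^*(G)$. For $1\le j\le r$ we set
$$D_j=c_{p^n-p^{n-j}}(\rho).$$

Let $E\le S$ be elementary abelian of rank $s$. The first Chern classes $w$ of the linear characters of $E$ form an $s$-dimensional $\mathbb F_p$-subspace of $H^2(E)$. Hence the polynomial $\prod_w(X+w)$ is additive in $X$, and has the form
$$\prod_w(X+w)=X^{p^s}+\delta_1X^{p^{s-1}}+\cdots+\delta_sX.\tag{5.1}$$
Up to sign, the $\delta_j$ are the classical Dickson invariants [18]. The total Chern class of $\rho$ restricts to $(1+\delta_1+\cdots+\delta_s)^{p^{n-s}}$. Comparing degrees, we find
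$$\operatorname{res}_{G,E}D_j=\delta_j^{\,p^{n-s}}\quad(j\le s),\qquad\operatorname{res}_{G,E}D_j=0\quad(j>s).$$

*Proof of Theorem 1.2.* Let $\zeta_1,\dots,\zeta_r$ be a system of parameters satisfying the rank-restriction condition, and let $E$ be elementary abelian of rank $s$. By Theorem 2.1, the restrictions of $\zeta_1,\dots,\zeta_r$ generate an ideal of finite codimension in $H^*(E)$. Only the first $s$ of them can be nonzero, so Theorem 1.1 applies.

For the Dickson invariants, we may conjugate $E$ into $S$. If $\delta_1,\dots,\delta_s$ all vanish at $v\in E_k$, then (5.1) shows that $w(v)=0$ for every $w$, so $v=0$. Thus $D_1,\dots,D_s$ restrict to a system of parameters for $H^*(E)$. By Theorem 1.1, $D_1,\dots,D_r$ is a filter-regular system of parameters, and we saw above that it satisfies the rank-restriction condition. □

Only the restrictions of the $D_j$ were used. So the conclusion holds for any copy of the Dickson invariants in $H^*(G)$, whatever the dilation.

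## 6. LOCAL COHOMOLOGY

This section contains the deduction of Theorems 1.3 and 1.4 from Theorem 1.2. The commutative algebra is standard (see Trung [17] and [3, §4]), and we include it for completeness.

For a finitely generated graded $H^*(G)$-module $M$, write $H^{i,j}_{\mathfrak m}M$ for the degree $j$ part of its $i$th local cohomology. This vanishes for large $j$. Let $a^i_{\mathfrak m}(M)$ be the largest $j$ for which it is nonzero, or $-\infty$ if there is no such $j$. The regularity of $M$ is $\mathsf{Reg}\,M=\max_i\{a^i_{\mathfrak m}(M)+i\}$.

Let $\zeta_1,\dots,\zeta_r$ be a filter-regular system of parameters, with degrees $n_1,\dots,n_r$. Set
$$M_s=H^*(G)/(\zeta_1,\dots,\zeta_s),\qquad N_s=n_1+\cdots+n_s,\qquad\zeta_{r+1}=0,$$
and let $K_s$ be the kernel of $\zeta_{s+1}$ on $M_s$. The system has *type* $(d_0,\dots,d_r)$ if $K_s$ vanishes in degrees greater than $N_s+d_s$ for $0\le s\le r$.

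**Lemma 6.1.** *The top degree of $K_s$ is $a^0_{\mathfrak m}(M_s)$. For $s<r$ and $i\ge0$, we have*
$$a^{i+1}_{\mathfrak m}(M_s)+n_{s+1}\ \le\ a^i_{\mathfrak m}(M_{s+1})\ \le\ \max\{a^i_{\mathfrak m}(M_s),\ a^{i+1}_{\mathfrak m}(M_s)+n_{s+1}\}.\tag{6.2}$$

*Proof.* Being finite dimensional, $K_s$ lies in $H^0_{\mathfrak m}M_s$, and it contains the top degree part of $H^0_{\mathfrak m}M_s$. This proves the first assertion. Also $M_s$ and $M_s/K_s$ have the same higher local cohomology. Multiplication by $\zeta_{s+1}$ embeds a shift of $M_s/K_s$ in $M_s$ with cokernel $M_{s+1}$, so there are exact sequences
$$H^{i,j}_{\mathfrak m}M_s\to H^{i,j}_{\mathfrak m}M_{s+1}\to H^{i+1,j-n_{s+1}}_{\mathfrak m}M_s\xrightarrow{\zeta_{s+1}}H^{i+1,j}_{\mathfrak m}M_s.$$
The upper bound follows at once. The lower bound follows because $\zeta_{s+1}$ kills the top degree part of $H^{i+1}_{\mathfrak m}M_s$. □

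*Proof of Theorem 1.3.* By Theorem 1.2 we may take $\zeta_j=D_j$. We have $H^i_{\mathfrak m}M_0=0$ for $i<d$. By the upper bound in (6.2) and induction on $s$, we get $H^i_{\mathfrak m}M_s=0$ for $i+s<d$. Hence $K_s=0$ for $s<d$. □

*Proof of Theorem 1.4.* By Theorem 1.2, it is enough to show that an arbitrary filter-regular system of parameters has type $(d_0,\dots,d_r)$ if and only if (v) holds.

If the system has this type, then repeated use of the lower bound in (6.2) gives
$$a^s_{\mathfrak m}(M_0)+N_s\le a^0_{\mathfrak m}(M_s)\le N_s+d_s,$$
which is (v). Conversely, assume (v). We claim that $a^i_{\mathfrak m}(M_s)\le N_s+d_{s+i}$ whenever $s+i\le r$. The case $s=0$ is (v). The inductive step follows from the upper bound in (6.2), since $d_{s+i}\le d_{s+i+1}+n_{s+1}$. The case $i=0$ of the claim says that the system has the required type. □

## 7. DEPTH CLOSE TO THE KRULL DIMENSION

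We finish by proving Theorem 1.5. Nothing in the previous sections depends on this one. We may assume that $r\ge1$, since otherwise $H^*(G)=k$.

For a finitely generated $kG$-module $W$, Greenlees [12] constructs a convergent spectral sequence, natural in $W$,
$$E_2^{i,j}=H^{i,j}_{\mathfrak m}H^*(G,W)\ \Rightarrow\ H_{-i-j}(G,W),\qquad d_n\colon E_n^{i,j}\to E_n^{i+n,\,j-n+1}.$$
It lies in the columns $0\le i\le r$. Part (ii) of the next lemma is the "last survivor" theorem of Benson and Carlson [4], in its local cohomology form (see [3, Theorem 4.2]).

**Lemma 7.1.** *In the spectral sequence for $W=k$:*

(i) *$E_2^{r,j}=0$ for $j>-r$;*

(ii) *$E_\infty^{r,-r}\ne0$, and $E_\infty^{i,j}=0$ whenever $i<r$ and $i+j\ge0$.*

*Proof.* Let $C$ run over the centralizers of the elementary abelian $p$-subgroups of rank $r$. Let $W=\bigoplus_C k[G/C]$, and let $\varepsilon\colon W\to k$ be the sum of the augmentations. By Shapiro's lemma, $H^*(G,W)=\bigoplus_C H^*(C)$, and $\varepsilon$ induces the sum of the transfers. By Lemma 3.1, the sequence $D_1,\dots,D_r$ is regular on this module. So the spectral sequence for $W$ is concentrated in column $r$, and
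$$H^{r,j}_{\mathfrak m}H^*(G,W)\cong H_{-r-j}(G,W)=0\qquad(j>-r).$$

By Lemma 4.1, a point at which all these transfers vanish has support of rank less than $r$. So the transfers and $D_1,\dots,D_{r-1}$ have no common nonzero zero, and the cokernel of $H^*(G,W)\to H^*(G)$ has Krull dimension less than $r$. Thus $H^r_{\mathfrak m}$ vanishes on the cokernel. Since $H^r_{\mathfrak m}$ is right exact, $\varepsilon$ induces a surjection on $H^r_{\mathfrak m}$. This proves (i).

The map $H_0(G,W)\to H_0(G,k)=k$ is surjective, so by naturality all of $H_0(G,k)$ lies in filtration $r$. As homology vanishes in negative degrees, this proves (ii). □

*Proof of Theorem 1.5.* The spectral sequence for $W=k$ now lies in the columns $r-2$, $r-1$ and $r$. Suppose that $i<r$ and $i+j\ge0$. No nonzero differential arrives at position $(i,j)$. A differential leaving it lands in a column of index at least $r$ and in positive total degree, so it is zero by Lemma 7.1(i). Hence $E_2^{i,j}=E_\infty^{i,j}$, which is zero by Lemma 7.1(ii).

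Thus $a^i_{\mathfrak m}(H^*(G))<-i$ for $i<r$, while $a^r_{\mathfrak m}(H^*(G))=-r$ by Lemma 7.1. So the regularity is zero, and Theorem 1.4 shows that the Dickson invariants are very strongly quasi-regular. □
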